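\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{CMT}{Corollary to Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\partial\bar\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rm}{Rm}

\title{Busemann Functions on Complete K\"ahler Manifolds with Positive Bisectional Curvature Need Not Be Exhaustions\footnote{Mathematics Subject Classification (2020): 53C55, 53C20, 53C22. Keywords: Busemann function, holomorphic bisectional curvature, exhaustion.}}
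\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct a complete K\"ahler metric on $\C^n$ with positive holomorphic bisectional curvature on which no Busemann function is bounded from below. In particular, none of the plurisubharmonic functions that Wu attached to such manifolds in 1979 is an exhaustion for this metric. The volume growth can be made arbitrarily close to Euclidean, and the curvature decay arbitrarily close to quadratic. As a corollary, the volume hypothesis in Shen's exhaustion theorem is optimal even in this class of manifolds.
\end{abstract}

\section{Introduction}

Let $M$ be a complete non-compact Riemannian manifold. A function on $M$ is an \emph{exhaustion} if all its sublevel sets are compact. The natural candidates are the Busemann functions. A ray $\gamma$ defines $b_\gamma(x)=\lim_{t\to\infty}\{t-d(x,\gamma(t))\}$, and a point $q$ defines $b_q=\sup b_\gamma$, where $\gamma$ runs through the rays from $q$. More generally, following Wu \cite{W}, one may take closed sets $C_k$ which leave every compact set and form a locally uniform limit
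\begin{equation}\label{wu}
b(x)=\lim_{k\to\infty}\{d(q,C_k)-d(x,C_k)\}.
\end{equation}
The points $\gamma(k)$ give $b_\gamma$, and the spheres about $q$ give the \emph{spherical} Busemann function $\hat b_q\ge b_q$. We call all of these Busemann functions.

Cheeger and Gromoll \cite{CG} proved that $b_q$ is an exhaustion when the sectional curvature is non-negative. Shiohama \cite{S} found that on a plane every $b_\gamma$ is an exhaustion once the total curvature exceeds $\pi$. Kondo and Tanaka \cite{KT} extended this to manifolds of any dimension whose radial curvature is bounded below by that of a von Mangoldt surface of total curvature greater than $\pi$. For Ricci curvature there are Sormani's theorem on linear volume growth \cite{So} and the following one.

\begin{theorem}[Shen \cite{Sh}]\label{shen}
If $M$ has non-negative Ricci curvature and Euclidean volume growth, then $\hat b_q$ is an exhaustion.
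\end{theorem}

Pan and Wei \cite{PW} showed that positive Ricci curvature alone is not enough. Their examples are universal covers of doubly warped products, on which $\hat b_q$ is constant along an orbit of the deck group.

\bigskip

For K\"ahler manifolds, holomorphic bisectional curvature lies between sectional and Ricci curvature. Wu \cite{W} proved that Busemann functions are plurisubharmonic when it is non-negative, and strictly so when it is positive. This left the following question.
\begin{center}
\emph{Does a complete non-compact K\"ahler manifold with positive\\ bisectional curvature have a Busemann function that is an exhaustion?}
\end{center}
A positive answer would show at once that such a manifold is Stein. Ni and Tam \cite{NT} obtained Steinness for Euclidean volume growth from Theorem \ref{shen}, and proved structure theorems with the exhaustion property as a hypothesis. Liu and Ni \cite{LN} secure this property by assuming non-negative sectional curvature outside a compact set. Datar, Pingali and Seshadri \cite[Section 6]{DPS} record that the properness of Wu's function is unknown, and point to the freedom in the choice of the sets $C_k$. The recent preprint \cite{O} on Yau's uniformization conjecture uses a Busemann function, but does not assert that it is proper.

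Our purpose is to answer the question in the negative, for every choice of the sets $C_k$ and in every dimension $n\ge 2$.

\begin{MT}
Let $n\ge2$, and let $h:[0,\infty)\to(0,\infty)$ be any function tending to infinity. There is a complete K\"ahler metric on $\C^n$ with positive holomorphic bisectional curvature which has the following properties. Here $p$ is the origin and $r=d(p,\cdot)$.
\begin{enumerate}[{\rm ({MT--}1)}]
\item For each $j\ge1$ there is a point $x_j$ such that $d(x_j,y)\ge d(p,y)+j$ for all $y$ outside some compact set.
\item For all large $r$ we have $\vol B_r(p)\ge r^{2n}/h(r)$ and $|\Rm|\le h(r)/r^2$.
\end{enumerate}
\end{MT}

\begin{CMT}\mbox{}
\begin{enumerate}[{\rm ({C--}1)}]
\item For these metrics, every Busemann function is unbounded below, and all its level sets are non-compact. No function at bounded distance from a Busemann function is an exhaustion.
\item In Theorem \ref{shen}, Euclidean volume growth cannot be replaced by a bound $\vol B_r\ge r^{2n}/h(r)$ with $h\to\infty$, even for K\"ahler manifolds of complex dimension $n\ge2$ with positive and bounded bisectional curvature.
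\end{enumerate}
\end{CMT}

The restriction $n\ge2$ is necessary, by \cite{CG}.

\begin{remark}
One step of the construction has a parallel in \cite{KT}. There, large total curvature leaves few rays. Asymptotic rays are thereby forced to make an angle of at most $\pi/2-\delta$ with radial geodesics, and integration gives the exhaustion property. We use an end modelled on a paraboloid to leave few rays. We then aim these rays away from a chosen point, at an angle just beyond the threshold $\pi/2$.

Each such step makes the manifold much thinner, and infinitely many steps are needed. So the critical angle has to be found in arbitrarily thin cones. It occurs between the two axes of $\C^2/(\Z_m\times\Z_m)$. We perturb the cover in Section \ref{rays}, smooth the quotient in Section \ref{smooth}, and join the resulting pieces with the tools of Section \ref{circle}.
\end{remark}

\begin{remark}
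Several tools come from earlier work. The ansatz in Section \ref{circle} is Calabi's \cite{Ca}, and for unitary symmetry Lemma \ref{calabi} is the criterion of Wu and Zheng \cite{WZ}. Slow variation of the cross-section, used in Lemma \ref{trans}, is an idea of Perelman \cite{P} and Colding--Naber \cite{CN}. For K\"ahler metrics of non-negative Ricci curvature it appears in \cite{DZ}. The regularizing function in Section \ref{smooth} is that of Campana, Guenancia and P\u aun \cite{CGP}. We prove all the statements about these tools that we need.
\end{remark}

From now on a K\"ahler metric, or its potential, is called \emph{positive} if its holomorphic bisectional curvature is positive. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{K\"ahler Surfaces with a Circle Action}\label{circle}

The aim of this section is to glue positive metrics on $\C^2$ at widely separated scales (Lemmas \ref{glue} and \ref{trans}). All metrics are given by potentials, with the conventions
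\[
g=\vp_{i\bar j}\,dz^id\bar z^j,\qquad
R_{i\bar jk\bar l}=-\vp_{ik\bar j\bar l}+g^{p\bar q}\vp_{ik\bar q}\vp_{p\bar j\bar l}.
\]
For a frame $(V,Y)$, let $\cR$ be the Hermitian $3\times3$ matrix with entry $R(A,\bar C,B,\bar D)$ in row $AB$ and column $CD$. Rows and columns are ordered $VV,VY,YY$. The bisectional curvature of $\alpha V+\beta Y$ and $\alpha'V+\beta'Y$ is the value of $\cR$ on $(\alpha\alpha',\alpha\beta'+\alpha'\beta,\beta\beta')$. Since every binary quadratic form factors, \emph{$g$ is positive if and only if $\cR$ is positive definite}.

Suppose that $\vp=\vp(t,z)$ in coordinates $(w,z)$, where $t=w+\bar w$. Put $\mu=\vp_t$, and regard $u=\mu t-\vp$ as a function of $(\mu,z)$. The fields $V=\partial_w$ and $Y=\partial_z-(\vp_{tz}/\vp_{tt})\partial_w$ are orthogonal, and
\[
\Theta:=|V|^2=1/u_{\mu\mu},\qquad E:=|Y|^2=-u_{z\bar z}.
\]

\begin{lemma}\label{curv}
With derivatives taken in the variables $(\mu,z)$,
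\begin{align*}
\cR_{11}&=-\Theta^2\Theta_{\mu\mu}+|\Theta_z|^2/E,&
\cR_{12}&=-\Theta(\Theta_{\mu\bar z}-\Theta_{\bar z}E_\mu/E),\\
\cR_{22}&=-\Theta(\log\Theta)_{z\bar z}+\Theta E_\mu(\Theta E_\mu/E-\Theta_\mu),&
\cR_{13}&=-\Theta_{\bar z\bar z}+\Theta_{\bar z}E_{\bar z}/E,\\
\cR_{33}&=-E(\log E)_{z\bar z}-2\Theta E_\mu^2,&
\cR_{23}&=-E(\Theta E_\mu/E)_{\bar z}-\Theta_{\bar z}E_\mu.
\end{align*}
\end{lemma}

\begin{proof}
On functions of $(\mu,z)$, the fields $V$ and $\bar V$ act as $\Theta\partial_\mu$, and $Y$ acts as $\partial_z$. Put $H=\dd\mu=\partial_tg$. Then $g(\nabla_AV,\bar B)=H(A,\bar B)$, and
\[
H(V,\bar V)=\Theta\Theta_\mu,\qquad H(V,\bar Y)=\Theta_{\bar z},\qquad H(Y,\bar Y)=\Theta E_\mu.
\]
For $f=f(\mu,z)$, the values of $\dd f$ on the same three pairs are therefore $\Theta(\Theta f_\mu)_\mu$, $(\Theta f_\mu)_{\bar z}$ and $f_{z\bar z}+\Theta E_\mu f_\mu$. The Gauss equations for the line bundle spanned by $V$ and for its quotient read
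\begin{align*}
R(A,\bar B,V,\bar V)&=-\Theta\,\dd\log\Theta(A,\bar B)+H(A,\bar Y)\overline{H(B,\bar Y)}/E,\\
R(A,\bar B,Y,\bar Y)&=-E\,\dd\log E(A,\bar B)-H(A,\bar Y)\overline{H(B,\bar Y)}/\Theta.
\end{align*}
They give every entry except $\cR_{13}$. As $V$ is holomorphic, $\cR_{13}=-\nabla^2|V|^2(\bar Y,\bar Y)$. The last formula now follows from $\nabla_YY=(E_z/E)Y$.
\end{proof}

Let $\T^2$ be the diagonal torus acting on $\C^2$. By a \emph{norm} we mean a smooth $\T^2$-invariant function $N>0$ on $\C^2\setminus\{0\}$ such that $N(\lambda Z)=|\lambda|^2N(Z)$ and $\dd\log N$ induces a metric on $\C P^1$. In the chart $Z=e^w(1,z)$ we put
\[
\psi(z)=\log N(1,z),\qquad e=\psi_{z\bar z},\qquad K_N=-(\log e)_{z\bar z}/e.
\]
Thus $K_N=2$ for $N=|Z|^2$.

A potential $F(\log N)$ is said to be of \emph{Calabi form}. For it we have $\mu=F'$, $\Theta=F''$ and $E=\mu e$. We call the function $\Theta(\mu)$ the \emph{profile}. It determines the potential up to a constant and a dilation of $\C^2$. The metric is
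\begin{equation}\label{metric}
g=d\rho^2+\Theta\,\alpha^2+\mu\,e|dz|^2,\qquad d\rho=\frac{d\mu}{2\sqrt\Theta},\qquad \alpha=\operatorname{Im}(dw+\psi_zdz).
\end{equation}
The profile $a\mu$ gives a cone, with potential a multiple of $N^a$.

\begin{lemma}\label{calabi}
A potential of Calabi form is positive if and only if
\begin{equation}\label{pos}
\Theta''<0,\qquad \Theta'<\Theta/\mu,\qquad 2\Theta/\mu<\min K_N.
\end{equation}
While $\Theta''\le0$, the last two inequalities persist as $\mu$ increases.
\end{lemma}

\begin{proof}
By Lemma \ref{curv}, $\cR=\diag\bigl(-\Theta^2\Theta'',\ \Theta e(\Theta/\mu-\Theta'),\ \mu e^2(K_N-2\Theta/\mu)\bigr)$. The second assertion follows from $(\Theta-\mu\Theta')'=-\mu\Theta''$.
\end{proof}

A \emph{type} is a pair $(N,a)$ with $0\le 2a<\min K_N$. A metric has an \emph{end of type} $(N,a)$ if, outside a compact set, its potential is of Calabi form over $N$ with
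\[
\Theta=a\mu+c-c'/\mu,\qquad c,c'>0.
\]
Such an end is complete. For $a>0$ its rescalings converge smoothly to the cone with potential $N^a$.

\begin{lemma}\label{extend}
Let $\Theta$ satisfy \eqref{pos} near $\mu_0$.
\begin{enumerate}[{\rm (1)}]
\item If $0\le a<\Theta'(\mu_0)$, then $\Theta$ can be continued to the right of $\mu_0$, keeping \eqref{pos} and $\Theta'>a$, so as to give an end of type $(N,a)$.
\item If $\Theta(\mu_0)/\mu_0<a<\frac12\min K_N$, then $\Theta$ can be continued to the left of $\mu_0$ so that, for some $\mu_1>0$, it equals $a\mu$ on $(0,\mu_1]$ and satisfies \eqref{pos} on $(\mu_1,\mu_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\Theta''<0$, equal to a multiple of $\mu^{-3}$ for large $\mu$, with $\int_{\mu_0}^\infty\Theta''=a-\Theta'(\mu_0)$. For (2), note that the tangent line of $\Theta$ at $\mu_0$ meets the line $a\mu$ over a point of $(0,\mu_0)$, and round off the corner. In both cases apply Lemma \ref{calabi}.
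\end{proof}

Let $a>0$. A \emph{block from $(N,a)$ to $(N',a')$} is a K\"ahler potential on $\C^2\setminus\{0\}$, invariant under rotation of the first coordinate, with these three properties:
\begin{itemize}
\item It is of Calabi form over $N$ on a region $0<\mu\le1+\sigma$, where $\sigma>0$, and $\Theta=a\mu$ for $\mu\le1$.
\item It is positive outside the cone $\{\mu\le1\}$.
\item It has an end of type $(N',a')$.
\end{itemize}
The level $\mu=1$ is a normalization, which can be reached by scaling. The metric completion of a block adds one point $o$, the vertex, at the origin.

\begin{lemma}\label{glue}
Let $g$ be a complete positive metric on $\C^2$ with an end of type $(N,a)$, and let $X$ be a block from $(N,a)$ to $(N',a')$. For all large $\Lambda$ there is a complete positive metric $g_\Lambda$ on $\C^2$, with an end of type $(N',a')$, such that:
\begin{enumerate}[{\rm (1)}]
\item $g_\Lambda=g$ on the compact region bounded by $\{\mu=\Lambda\}$.
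\item After a dilation of $\C^2$, the potential of $\Lambda^{-1}g_\Lambda$ agrees with that of $X$ outside a fixed compact set, and converges to it smoothly on compact subsets of $\C^2\setminus\{0\}$.
\item The distance function of $\Lambda^{-1}g_\Lambda$ converges locally uniformly to that of $X$.
\end{enumerate}
Any subgroup of $\T^2$ which preserves both given potentials preserves the new one.
\end{lemma}

\begin{proof}
Write the profile of the end of $g$ as $a\mu+k(\mu)$, with $k=c-c'/\mu$. Take a cut-off function $\chi_1$ equal to $1$ on $[0,1+\sigma/3]$ and to $0$ beyond $1+2\sigma/3$. In that end, for $\mu\le(1+\sigma)\Lambda$, use the profile
\[
\Theta_\Lambda(\mu)=\Lambda\Theta_X(\mu/\Lambda)+\chi_1(\mu/\Lambda)\,k(\mu).
\]
Continue by $\Lambda$ times the metric of $X$, suitably dilated.

Where $\chi_1=1$, the profile is the sum of a concave function and a function with negative second derivative. On the remaining interval $\Theta_X''$ is bounded away from zero, while $k(\Lambda\mu)/\Lambda\to0$ smoothly. Hence $\Theta_\Lambda''<0$, and Lemma \ref{calabi} gives positivity.

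Assertions (1) and (2) follow from the formula. By \eqref{metric}, the region $\mu\le\ve\Lambda$ has diameter at most $C+C\sqrt{\ve\Lambda}$. Together with (2), this gives (3).
\end{proof}

\begin{lemma}\label{trans}
If $(N_0,a_0)$ and $(N_1,a_1)$ are types with $a_0>a_1>0$, then there is a block from the first to the second.
\end{lemma}

\begin{proof}
For a norm $N$, regard $\psi$ as a function of $s=\log|z|^2$, and write $\psi_{ss}=\ell(\psi_s)$. The function $\ell$ is smooth on $[0,1]$ and positive inside, with $\ell(0)=\ell(1)=0$ and $\ell'(0)=-\ell'(1)=1$. Moreover $K_N=-\ell''$. Conversely, each such $\ell$ determines a norm up to two constants of integration, smoothly in parameters.

Choose a non-decreasing function $\lambda:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Interpolate $\ell$ and the two constants linearly with weight $\lambda(\tau)$. This gives norms $N_\tau$ with $K_{N_\tau}>2\{(1-\lambda)a_0+\lambda a_1\}$. By a small change of the expression in braces we obtain a smooth function $a(\tau)$ with
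\[
a'<0,\qquad a_1<a<a_0,\qquad K_{N_\tau}>2a(\tau).
\]

For $\ve>0$ put $\tau=\ve\log\mu$, and on $0\le\tau\le1$ define
\[
u=u_0(\mu)-\mu\,\psi(\tau,z),\qquad u_0''=\frac1{\mu\,a(\tau)},\qquad \psi(\tau,z)=\log N_\tau(1,z).
\]
Then $E=\mu e(\tau,z)$ and $\Theta=\mu A$, where
\[
A=(a^{-1}-\ve\psi_\tau-\ve^2\psi_{\tau\tau})^{-1}=a+\ve a^2\psi_\tau+O(\ve^2).
\]
This expansion holds with all derivatives in $(\tau,z)$. For small $\ve$ both $E$ and $\Theta$ are positive, so $t=u_\mu$ and $\vp=\mu t-u$ define a $\T^2$-invariant K\"ahler potential on a shell in $\C^2$. In the other chart of $\C P^1$, $t$ changes by $\log|z|^2$ and $u$ by $\mu\log|z|^2$. Thus the two definitions agree.

We now use Lemma \ref{curv} with $\mu\partial_\mu=\ve\partial_\tau$. First,
\begin{align*}
\cR_{12}/\mu&=-A\{A_{\bar z}+\ve A_{\tau\bar z}-A_{\bar z}(1+\ve e_\tau/e)\}=O(\ve^2),\\
\cR_{22}/\mu&=-\ve a^2e_\tau+(\ve a^2e_\tau-\ve aa'e)+O(\ve^2)=-\ve aa'e+O(\ve^2).
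\end{align*}
The other entries are
\[
\cR_{11}/\mu=-\ve a^2a'+O(\ve^2),\qquad \cR_{33}/\mu=e^2(K_{N_\tau}-2a)+O(\ve),
\]
and $\cR_{13}/\mu,\ \cR_{23}/\mu=O(\ve)$. Divide the first two rows and the first two columns of $\cR/\mu$ by $\sqrt\ve$. As $\ve\to0$, the result converges uniformly to a positive definite diagonal matrix. So the shell is positive for small $\ve$.

Near its two boundary components the shell is of Calabi form, with $\Theta/\mu=a$ and $\Theta'=a+\ve a'$. For small $\ve$, Lemma \ref{extend} completes it to the required block.
\end{proof}

\section{Control of Rays}\label{rays}

In this section $m\ge2$ is a fixed integer, $\zeta=(\zeta_1,\zeta_2)$ are coordinates on $\C^2$, and $x=(0,1)$. We call a function \emph{admissible} if
\begin{itemize}
\item it is invariant under all rotations of $\zeta_1$ and under $\zeta_2\mapsto e^{2\pi i/m}\zeta_2$;
\item it is $\T^2$-invariant near the axis $\{\zeta_2=0\}$;
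\item it depends only on $|\zeta|$ near the origin and outside a compact set.
\end{itemize}
Our goal is a positive metric with admissible potential for which $x$ is farther from infinity than the origin is (Theorem \ref{well}).

We begin with the linearized problem. Let $Lf$ be the $3\times3$ matrix $(f_{ik\bar j\bar l})$, and put
\[
B(f)=\int_0^\infty\{f_{1\bar1}(r,1)-f_{1\bar1}(r,0)\}\,dr,\qquad \Phi(s)=(1+s)\log(1+s).
\]

\begin{lemma}\label{linear}
There is a smooth admissible function $f$ with $Lf>0$ on $\C^2$ and $B(f)<0$. For some constants $c,S>0$, it equals $c\,\Phi(|\zeta|^2/S^2)$ on $|\zeta|\ge2S$.
\end{lemma}

\begin{proof}
Put $\Phi_{\alpha,\beta}=\Phi(\alpha|\zeta_1|^2+\beta|\zeta_2|^2)$. At the point $(\sqrt s,0)$,
\[
L\Phi_{1,1}=\diag\bigl(2(1+s)^{-3},\ (1+s)^{-2},\ 2(1+s)^{-1}\bigr).
\]
By linear changes of coordinates, $L\Phi_{\alpha,\beta}>0$ everywhere when $\alpha,\beta>0$. The derivative of $(\Phi_{\alpha,\beta})_{1\bar1}(r,\zeta_2)$ with respect to $v=\beta|\zeta_2|^2$ is $\alpha(1+v)(1+v+\alpha r^2)^{-2}$. Integration gives
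\begin{equation}\label{B}
B(\Phi_{\alpha,\beta})=\tfrac\pi2\sqrt\alpha\,(\sqrt{1+\beta}-1)\le2\sqrt\alpha\,\min\{\beta,\sqrt\beta\}.
\end{equation}
In particular $\Psi_\lambda=\Phi(|\zeta|^2/\lambda^2)$ satisfies, for an absolute constant $c_0>0$,
\begin{equation}\label{Psi}
L\Psi_\lambda\ge c_0\lambda^{-4}\ \text{ on }|\zeta|\le3\lambda,\qquad B(\Psi_\lambda)\le2\min\{\lambda^{-3},\lambda^{-2}\}.
\end{equation}

\emph{Step 1: the middle entry.} Let $\chi_0$ be a $\Z_m$-invariant cut-off function, supported in $\{1/2<|\zeta_2|<2\}$ and equal to $1$ near the $m$-th roots of unity. Put
\[
v_1=\log(1+|\zeta_1|^2),\qquad v_2=\log(1+|\zeta_2|^2)+\kappa\chi_0\log(\eta+|\zeta_2^m-1|^2).
\]
For small $\kappa>0$, the function $v_2$ is subharmonic for all $\eta\in(0,1]$. Fix $\eta$ so small that $v_2(1)<0=v_2(0)$.

Let $f_0=\prod_{i=1,2}\chi(|\zeta_i|/T)v_i$, with $T$ large. The Laplacian of each factor lies between $-CT^{-2}\log T$ and $C$. Hence the middle entry $(f_0)_{12\bar1\bar2}$ of $Lf_0$ is at least $-CT^{-2}\log T$. Also $B(f_0)\to\frac\pi4v_2(1)<0$ as $T\to\infty$. Put
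\[
f_1=f_0+C_1T^2\log T\,\Psi_T,
\]
with $C_1$ large and independent of $T$. By \eqref{Psi}, the middle entry of $Lf_1$ is positive on $|\zeta|\le3T$, and $Lf_1>0$ outside this ball. The added term contributes $O(T^{-1}\log T)$ to $B$. Fix $T$ with $B(f_1)<0$.

\emph{Step 2: the other entries.} The matrix $L(\Phi_{1,0}+\Phi_{0,1})$ is diagonal, with positive first and last entries and zero middle entry. So $L(f_1+A\Phi_{1,0}+A\Phi_{0,1})>0$ on $|\zeta|\le3T$ for some large $A$. It follows that
\[
f_2=f_1+A(\Phi_{1,\theta}+\Phi_{\theta,1})
\]
has $Lf_2>0$ on all of $\C^2$ when $\theta>0$ is small. By \eqref{B}, the added terms contribute at most $4A\sqrt\theta$ to $B$. Fix $\theta$ with $B(f_2)<0$.

\emph{Step 3: the origin.} The function $f_2$ is $\T^2$-invariant on $|\zeta_2|\le1/2$. Subtracting a linear combination of $1$, $|\zeta_1|^2$ and $|\zeta_2|^2$ changes neither $L$ nor $B$. So we may assume $f_2=O(|\zeta|^4)$ at the origin. For small $\lambda$ put
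\[
f_3=(1-\chi(|\zeta|/\lambda))f_2+C_2\lambda^4\Psi_\lambda.
\]
The fourth derivatives of the first term are bounded on $|\zeta|\le2\lambda$, uniformly in $\lambda$. Thus $Lf_3>0$ for a fixed large $C_2$. Moreover $B(f_3)=B(f_2)+O(\lambda^2)$. Fix $\lambda$ with $B(f_3)<0$.

\emph{Step 4: infinity.} Outside a compact set, $f_3$ is $\T^2$-invariant and $\nabla^kf_3=O(|\zeta|^{2-k}\log|\zeta|)$. For large $S$ put
\[
f=\chi(|\zeta|/S)f_3+C_3S^2\log S\,\Psi_S.
\]
By \eqref{Psi}, $Lf>0$ for a fixed large $C_3$. For a $\T^2$-invariant function, the integrand of $B$ is bounded by the supremum over $|\zeta_2|\le1$ of the absolute value of the middle entry of $L$. Hence $B(f)=B(f_3)+O(S^{-1}\log S)$, which is negative for large $S$.
\end{proof}

Next we pass to a metric. Let $\vt=\arctan(|\zeta_2|/|\zeta_1|)\in[0,\pi/2]$ be the angle from the first axis.

\begin{lemma}\label{cone}
There are a complete positive metric $g$ on $\C^2$, with admissible potential and an end of type $(|\zeta|^2,a)$ with $a>0$, and constants $T,\vt_0,\eta>0$, such that the following holds. Every $q$ with $|q|\ge3T$ and $\vt(q)\le\vt_0$ is joined to the origin by a curve in $\{|\zeta|\le|q|\}$ of length at most $d(x,q)-\eta$.
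\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{linear}, and a large $T\ge2S$. On $|\zeta|\le3T$ consider the potential $|\zeta|^2-\ve f$. Its curvature matrix is $\ve Lf+O(\ve^2)$, so it is positive for small $\ve>0$.

On $T\le|\zeta|\le3T$ write $f=f(s)$ with $s=|\zeta|^2$. Then $\mu=s-\ve sf'$ and $\Theta=\mu-\ve s^2f''$. We have $(s^2f'')'<D:=c/S^2$, and $D$ does not depend on $T$. So $\Theta'>a:=1-D\ve$ on this shell for small $\ve$. Lemma \ref{extend} continues the metric to an end of type $(|\zeta|^2,a)$.

On $|\zeta|\ge T$ we have $d\sqrt\mu/d\rho=\sqrt{\Theta/\mu}>\sqrt a$. Normalize $\rho$ so that on the sphere $|\zeta|=T$ it equals $T_\ve:=\sqrt{\mu/a}$. By \eqref{metric},
\[
g\ge d\rho^2+a\rho^2d\vt^2\qquad\text{on }|\zeta|\ge T.
\]
Thus $\rho\cos(\sqrt a\,(\vt-\vt(q)))$ has slope at most one along curves in this region. Cutting a curve from $x$ to $q$ at its last point $z$ on the sphere $|\zeta|=T$, we get
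\[
d(x,q)\ge\min_{|z|=T}\bigl\{d(x,z)+\rho(q)-T_\ve\cos(\sqrt a\,(\vt(z)-\vt(q)))\bigr\}.
\]
Put $\hat q=Tq/|q|$. Join the origin to $\hat q$ by a shortest path, and continue radially to $q$. This curve lies in $\{|\zeta|\le|q|\}$ and has length $d(0,\hat q)+\rho(q)-T_\ve$. So $d(x,q)$ exceeds its length by at least
\[
J_\ve(\hat q)=\min_{|z|=T}\bigl\{d(x,z)+T_\ve\bigl(1-\cos(\sqrt a\,(\vt(z)-\vt(\hat q)))\bigr)-d(0,\hat q)\bigr\}.
\]
This function is continuous and invariant under rotation of $\zeta_1$. It therefore suffices to show that $J_\ve>0$ at $\hat q=(T,0)$.

For small $\ve$, shortest paths between points of $\{|\zeta|\le T\}$ stay in $\{|\zeta|<3T\}$, where the metric is close to the flat one. So the distances above are smooth in $\ve$. At $\ve=0$ the expression in braces is $|z-x|-|z_1|$. Its minimum is zero, and is attained exactly on the circle $z_2=1$, which is one orbit of the rotation. The right derivative of $J_\ve$ at $\ve=0$ is therefore the derivative of that expression at $z=(\sqrt{T^2-1},1)$.

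At this point $\vt(z)=O(T^{-1})$. Also $\partial_\ve T_\ve=O(T\log T)$ and $\partial_\ve a=-D$. The first variation of length gives
\[
\partial_\ve J_\ve|_{\ve=0}=-\frac12\int_0^{\sqrt{T^2-1}}f_{1\bar1}(r,1)\,dr+\frac12\int_0^Tf_{1\bar1}(r,0)\,dr+O\Bigl(\frac{\log T}T\Bigr).
\]
Since $f_{1\bar1}(r,\cdot)=O(\log r)$ for large $r$, this tends to $-B(f)/2>0$ as $T\to\infty$. Fix $T$ large, and then $\ve$ small.
\end{proof}

Lemma \ref{cone} concerns only directions near the first axis. We now attach an end modelled on a paraboloid, and arrange that the shortest routes to infinity use these directions.

\begin{theorem}\label{well}
There are a complete positive metric on $\C^2$, with admissible potential and an end of type $(|\zeta|^2,0)$, and constants $R>1$ and $\eta>0$, such that
\[
d(x,y)\ge d(0,y)+\eta\qquad\text{whenever }|y|\ge R.
\]
\end{theorem}

\begin{proof}
Take $g,a,\vt_0,\eta$ from Lemma \ref{cone}. By Lemma \ref{extend} there is a block of Calabi form from $(|\zeta|^2,a)$ to $(|\zeta|^2,0)$. Let $\Theta$ be its profile, and put $\Sigma=\{\mu=1\}$ and $\cC=\{\mu\ge5\}$. Choose a non-zero smooth function $k\ge0$ supported in $(3,4)$. Subtract $\tau k(\mu)\cos^2\vt$ from the potential. For small $\tau$ the result is a $\T^2$-invariant block $X_\tau$.

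For $\tau=0$, the radial segments are the unique shortest paths from points of $\Sigma$ to $\cC$, and they have no focal points. So $d_\tau(q,\cC)$ is smooth in $(\tau,q)$ for $q\in\Sigma$ and small $\tau$. Each radial segment lies in a complex line, on which $\vt$ is constant. The first variation of its length gives
\[
d_\tau(q,\cC)=d_0(\Sigma,\cC)-\tau\kappa\cos^2\vt(q)+O(\tau^2),
\]
where
\[
\kappa=\frac12\int(\Theta k')'\,d\rho=-\frac14\int k\,(\sqrt\Theta)''\,d\mu>0.
\]
Fix a small $\tau>0$. On $\Sigma$, the function $d_\tau(\cdot,\cC)$ is then larger on $\{\vt\ge\vt_0\}$ than on $\{\vt=0\}$, by a definite amount.

Glue $X_\tau$ to $g$ by Lemma \ref{glue}, and keep the names $\Sigma$ and $\cC$ for the corresponding sets. In $g_\Lambda$, the amount just found becomes at least a constant times $\sqrt\Lambda$. In contrast, by \eqref{metric}, the oscillation of $d(x,\cdot)$ on $\Sigma$ is bounded independently of $\Lambda$. So for large $\Lambda$, a shortest path from $x$ to $\cC$ first meets $\Sigma$ at a point $q$ with $\vt(q)<\vt_0$. Up to that point $g_\Lambda=g$. By Lemma \ref{cone}, we may replace this initial part by a curve from the origin which is shorter by at least $\eta$. Hence
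\begin{equation}\label{C}
d(x,\cC)\ge d(0,\cC)+\eta.
\end{equation}

Normalize $\rho=1$ on $\partial\cC$. On $\cC$ the profile is bounded and $\mu\le C\rho$. By \eqref{metric}, the metric on each sphere $\{\rho=\text{const}\}$ is at most $C\rho$ times the standard metric of $S^3$. Let $y\in\cC$ be far out. From any point of $\partial\cC$, move outwards to $y$ while the direction $\zeta/|\zeta|$ follows a great circle with speed at most $\pi/(\rho\log\rho(y))$. The length of this curve is at most
\[
\int_1^{\rho(y)}\Bigl(1+\frac{C}{\rho\log^2\rho(y)}\Bigr)d\rho=\rho(y)-1+\frac C{\log\rho(y)}.
\]
So $d(0,y)\le d(0,\cC)+\rho(y)-1+o(1)$ as $y\to\infty$. On the other hand $d(x,y)\ge d(x,\cC)+\rho(y)-1$. With \eqref{C}, this proves the theorem with $\eta/2$ in place of $\eta$.
\end{proof}

\section{Smoothing of Quotients}\label{smooth}

The metric of Theorem \ref{well} descends to the quotient of $\C^2$ by $\Z_m\times\Z_m$. We identify this quotient with $\C^2$ by $(z_1,z_2)=(\zeta_1^m,\zeta_2^m)$. The quotient metric is singular along both axes. In this section we smooth it and obtain a thin block (Theorem \ref{block}).

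Put $\beta=1/m$. For $w\in\C$ and $\delta>0$ define
\[
P(w)=\beta\int_0^{|w|^2}\frac{(1+v)^\beta-1}v\,dv,\qquad p_\delta(w)=\delta^{2\beta}P(w/\delta),\qquad p_0(w)=|w|^{2\beta}.
\]
Then $0\le p_\delta\le p_0$, and $p_\delta\to p_0$ smoothly on $\C\setminus\{0\}$. The function $p_\delta$ is a potential for
\[
\sigma_\delta=\beta^2(\delta^2+|w|^2)^{\beta-1}|dw|^2,
\]
which has positive curvature. With $w=\xi^m$ we have $p_0=|\xi|^2$ and $\sigma_0=|d\xi|^2$. At infinity,
\begin{equation}\label{P}
P=|\xi|^2-\log|\xi|^2+\text{const}+O(|\xi|^{2-2m}),
\end{equation}
and this expansion may be differentiated. Given $r_0>0$, put
\[
\tilde p_\delta=p_0+\chi(2|\xi|/r_0)\,(p_\delta-p_0).
\]

\begin{lemma}\label{edge}
Let $D\subset\C$ be compact, and let $G(p,z)$ be smooth near $[0,r_0^2]\times D$, with $G_p>0$. Suppose that $G(|\xi|^2,z)$ is a positive potential on $\{|\xi|\le r_0\}\times D$. Then, for small $\delta$, $G(\tilde p_\delta(w),z)$ is a positive potential on $\{|w|\le r_0^m\}\times D$.
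\end{lemma}

\begin{proof}
On $|\xi|\ge r_0/2$ this follows from smooth convergence. Elsewhere $\tilde p_\delta=p_\delta$. At a given point choose a holomorphic normal coordinate $v$ for $\sigma_\delta$. Write, at that point,
\[
j_0=p_\delta,\qquad j_1=\partial_vp_\delta,\qquad j_2=\partial_v^2p_\delta,\qquad \kappa=-\partial_v^2\partial_{\bar v}^2p_\delta>0.
\]
We choose the phase of $v$ so that $j_1\ge0$. We also have $\partial_v\partial_{\bar v}p_\delta=1$ and $\partial_v^2\partial_{\bar v}p_\delta=0$. By the chain rule, the metric in the frame $(\partial_v,\partial_z)$ is a continuous function of $(j_0,j_1,z)$. The curvature matrix is
\[
\cR_0(j_0,j_1,j_2,z)+\kappa\,G_p\diag(1,0,0),
\]
where $\cR_0$ is continuous and does not depend on $\delta$. The variable $j_2$ arises only from two derivatives in $v$, and its conjugate only from two derivatives in $\bar v$. So the lower right $2\times2$ block of $\cR_0$ does not depend on $j_2$.

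The given potential corresponds to $(j_0,j_1,j_2,\kappa)=(|\xi|^2,|\xi|,0,0)$, where both the metric and $\cR_0$ are positive definite. By scaling and \eqref{P}, $(j_0,j_1)\to(|\xi|^2,|\xi|)$ uniformly as $\delta\to0$. Moreover $|j_2|$ is a bounded function of $w/\delta$ which tends to zero at infinity.

Choose $A$ so large that $j_2$ is small on $|w|\ge A\delta$. For small $\delta$ we then have $\cR_0>0$ there, and the term with $\kappa$ is non-negative. On $|w|\le A\delta$, the matrix $\cR_0$ is bounded and its lower right block is uniformly positive definite, while $\kappa\ge c(A)\delta^{-2\beta}\to\infty$. So the curvature matrix is positive definite there as well.
\end{proof}

\begin{theorem}\label{block}
For every $m\ge2$ there is a block from a type $(N,a)$ to a type $(N,a')$, with $0<a'<a<1/m$, which has the following property. There are a point $x$ on the axis $\{z_1=0\}$ and a compact set $\Sigma$, separating $o$ and $x$ from infinity, such that
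\[
d(x,y)>d(o,y)\qquad\text{for all }y\in\Sigma.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the two ends.} Start with the metric of Theorem \ref{well}. Far outside the ball $|\zeta|\le R$, change it by Lemma \ref{extend} to an end of type $(|\zeta|^2,a_0')$ with $0<a_0'<1/2$. This does not affect distances between points of the ball. Call the resulting positive potential $\vp$.

Near the origin $\vp$ is of Calabi form, and $\Theta/\mu$ decreases from the value $1$. Choose small numbers $\mu_-<\mu_+$, and $a_0$ with
\[
1/2<\Theta(\mu_+)/\mu_+<a_0<\Theta(\mu_-)/\mu_-.
\]
Replace the profile on $(0,\mu_+]$, by Lemma \ref{extend}, with one that equals $a_0\mu$ near $0$. Call the new potential $\tilde\vp$. The modified region has diameter $O(\sqrt{\mu_+})$ in both metrics. So for small $\mu_+$ we still have $d(x,y)\ge d(o,y)+\eta/2$ on $|y|=R$.

This sphere is invariant under $\Z_m\times\Z_m$, and $o$ is fixed. Hence the inequality descends to the quotient. Denote the quotient metric by $g_0$, and the image of the sphere by $\Sigma$.

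\emph{Step 2: the axes.} By admissibility, there is a small $r_0>0$ such that the potentials have the form $G(|\xi|^2,\zeta_2)$, with $\xi=\zeta_1/\zeta_2$, on the sector $|\zeta_1|\le r_0|\zeta_2|$. They have the corresponding form, with the indices exchanged, on $|\zeta_2|\le r_0|\zeta_1|$. We may assume $G_p>0$.

In both sectors replace $|\xi|^2$ by $\tilde p_\delta(\xi^m)$. In the first sector $(\xi^m,\zeta_2)$ are local coordinates on the quotient, and likewise in the second. So we obtain smooth functions $\vp_\delta$ and $\tilde\vp_\delta$ of $z\in\C^2\setminus\{0\}$. They are invariant under rotation of $z_1$.

The same substitution turns $|\zeta|^2$ into $N_\delta^{1/m}$, where $N_\delta(z)$ is smooth, $\T^2$-invariant and homogeneous of degree two. A potential $F(\log|\zeta|^2)$ becomes $F(\frac1m\log N_\delta)$. This replaces $(\mu,\Theta)$ by $(\mu/m,\Theta/m^2)$.

By Lemma \ref{edge}, for small $\delta$ the potential $\vp_\delta$ is positive on a compact shell which begins at the level $\mu_-/m$ and extends into the outer region of Calabi form. Lemma \ref{calabi}, applied at that level, shows that $N_\delta$ is a norm with
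\[
\min K_{N_\delta}>\frac{2\Theta(\mu_-)}{m\mu_-}>\frac{2a_0}m.
\]
By Lemma \ref{calabi} again, $\tilde\vp_\delta$ is positive on its inner and outer regions of Calabi form, apart from the cone at the vertex. Between these regions it equals $\vp_\delta$. After scaling, it is thus a block from $(N_\delta,a_0/m)$ to $(N_\delta,a_0'/m)$.

\emph{Step 3: distances.} Let $g_\delta$ be the metric of $\tilde\vp_\delta$. It remains to show that its distance function converges locally uniformly to that of $g_0$. Fix a small $\ve>0$. Outside the two thin sectors $|\xi|\le\ve/2$, the metrics converge uniformly on bounded sets. On $|\xi|\le\ve$, both $p_\delta$ and $|\partial p_\delta|_{\sigma_\delta}$ are $O(\ve)$. So, for $\delta=0$ and for all small $\delta$,
\[
g_\delta=(1+O(\ve))\bigl\{G_p(0,\zeta_2)\,\sigma_\delta+G_{\zeta_2\bar\zeta_2}(0,\zeta_2)\,|d\zeta_2|^2\bigr\},
\]
and similarly in the other sector. These estimates are uniform up to the vertex, because the potentials are homogeneous there. Since $\sigma_\delta\le\sigma_0$, we obtain $g_\delta\le(1+O(\ve))g_0$ on bounded sets.

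Conversely, write $\sigma_\delta=dr^2+l_\delta(r)^2d\theta^2$. The function $l_\delta$ is concave with limiting slope $\beta$, so $l_\delta\ge\beta r$. Hence the map which preserves the polar coordinates $(r,\theta)$ is $1$-Lipschitz from $\sigma_\delta$ to $\sigma_0$. As $\delta\to0$ it tends to the identity uniformly on compact sets, and smoothly away from $w=0$. Interpolate it with the identity on $\ve/2\le|\xi|\le\ve$, and apply it to the coordinate $w$ in both sectors. This gives maps of $\C^2$ which tend to the identity and are $(1+O(\ve))$-Lipschitz from $g_\delta$ to $g_0$ on bounded sets.

The two comparisons prove the convergence of distances. So the strict inequality on $\Sigma$ holds for small $\delta$.
\end{proof}

\section{Proof of Main Theorem}

We first explain how to raise the dimension. A smooth potential on $\C^2$ which is invariant under rotation of $z_1$ can be written as $F(|z_1|^2,z_2)$ with $F$ smooth. We write $F_1$ and $F_{11}$ for derivatives in the first argument.

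\begin{lemma}\label{dim}
Suppose that $F(|z_1|^2,z_2)$ defines a complete positive metric $g$ on $\C^2$. Then $F(|z'|^2,z_n)$, with $z'\in\C^{n-1}$, defines a complete positive metric $\bar g$ on $\C^n$. Its distances from points of the axis $\{z'=0\}$ are given by
\[
d_{\bar g}\bigl((0,x_n),(y',y_n)\bigr)=d_g\bigl((0,x_n),(|y'|,y_n)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $n\ge3$. On $\C^2$ put $z_1=e^w$ and $t=w+\bar w$. The function $\mu=|z_1|^2F_1$ vanishes on the axis and is strictly increasing in $t$. On the axis $F_1=g_{1\bar1}$. Hence $F_1>0$.

We claim that $-\log F_1$ is strictly plurisubharmonic. On the axis its complex Hessian is diagonal, with entries $R_{1\bar11\bar1}/(2F_1)$ and $R_{1\bar12\bar2}/F_1$. So the claim holds near the axis. Off the axis, the Hessian equals $Q/\mu$, where
\[
Q=-\mu\,\dd\log\mu=\Pi-\dot g,\qquad \Pi=vv^*/\mu.
\]
Here we use matrices in the frame $(\partial_w,\partial_{z_2})$, a dot denotes $\partial_t$, and $v=(\mu_i)=(g_{i\bar w})$. From $\dot v=\dot gg^{-1}v$ and $\dot\mu=v^*g^{-1}v$ we get
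\[
\dot\Pi=\dot gg^{-1}\Pi+\Pi g^{-1}\dot g-\Pi g^{-1}\Pi.
\]
The matrix $R_w=(R_{w\bar wi\bar j})=-\ddot g+\dot gg^{-1}\dot g$ is positive definite, and
\[
\dot Q=R_w-Qg^{-1}Q.
\]
For fixed $z_2$, the matrix $Q$ is positive definite when $t$ is near $-\infty$. If it first acquired a null vector at some $t$, then $\dot Q$ would be positive on that vector, which is impossible. This proves the claim. Restricting to the lines $z_2=\text{const}$, we also get $F_{11}<0$.

Every point of $\C^n$ is equivalent under $U(n-1)$ to a point of the plane $S=\{z_2=\dots=z_{n-1}=0\}$. Along $S$, the form $\bar g$ is the sum of $g$ and $F_1$ times the Euclidean metric on the normal space $W=\C^{n-2}$. So $\bar g$ is a K\"ahler metric. The plane $S$ is the fixed set of $U(n-2)$, and hence is totally geodesic.

Regard the curvature as a Hermitian form on
\[
\mathrm{Sym}^2(TS\oplus W)=\mathrm{Sym}^2TS\ \oplus\ (TS\otimes W)\ \oplus\ \mathrm{Sym}^2W.
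\]
Invariance under the centre of $U(n-2)$ makes the three summands orthogonal for this form. On the first it is the matrix $\cR$ of $g$. On the second it is $-\dd\log F_1\otimes\bar g|_W$. The third summand is irreducible, so the form on it is determined by $R_{2\bar22\bar2}=-2F_{11}$. All three are positive definite, so $\bar g$ is positive.

Finally, each geodesic starting on the axis lies in a $U(n-1)$-translate of $S$. This gives completeness and the distance formula.
\end{proof}

The same formula extends blocks and cones to K\"ahler metrics on $\C^n\setminus\{0\}$, since $F_1>0$ for them too. It preserves the smooth convergence in Lemma \ref{glue}, and that of a rescaled end to its cone. Indeed, the potentials concerned are of Calabi form wherever they differ from their limits. In particular, the extension of an end of type $(N,a)$ with $a>0$ has quadratic curvature decay and Euclidean volume growth.

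\begin{proof}[Proof of Main Theorem]
\emph{Choice of the blocks.} Start with a small ball in the Fubini--Study metric, for which $\Theta=\mu-\mu^2$. Extend it by Lemma \ref{extend} to a complete positive metric $g_0$ on $\C^2$, with an end of type $(|z|^2,1/2)$.

Suppose that a type $(N,a)$ with $a>0$ has been reached. Choose $m>1/a$, and let $X_{2j}$ be a block given by Theorem \ref{block}. Its initial slope is less than $a$. So Lemma \ref{trans} provides a block $X_{2j-1}$ from $(N,a)$ to the initial type of $X_{2j}$. The end of $X_{2j}$ again has positive slope. By induction we obtain blocks $X_1,X_2,\dots$ whose types match.

\emph{Choice of the scales.} Let $g_k$ be obtained by gluing $X_k$ to $g_{k-1}$ with parameter $\Lambda_k$, as in Lemma \ref{glue}. Let $\bar g_k$ be its extension to $\C^n$. Suppose that $g_{k-1}$ has been fixed. There is a constant $C_k$, independent of the large parameter $\Lambda_k$, such that $\bar g_k$ satisfies
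\begin{equation}\label{bounds}
r^2|\Rm|\le C_k,\qquad \vol B_r(p)\ge r^{2n}/C_k\quad\text{for all }r>0.
\end{equation}
On $\{\mu\le\Lambda_k\}$ the first bound follows from the quadratic curvature decay of $\bar g_{k-1}$. Outside this region it follows from Lemma \ref{glue} and the quadratic decay on the extension of $X_k$. For the second bound, note that the asymptotic volume ratio of $\bar g_k$ is that of the extension of $X_k$, and apply the Bishop--Gromov inequality.

Put $r_0=0$. Choose $r_k>r_{k-1}+1$ so that $h\ge C_k$ on $[r_k,\infty)$. We also require that the $g_{k-1}$-ball $B_{r_k}(p)$ contain the Euclidean ball of radius $k$, and that $r_k$ be more than three times the distance from $p$ to any point marked at an earlier stage. Then take $\Lambda_k$ so large that $g_k=g_{k-1}$ on $B_{r_k}(p)$.

If $k=2j$, we impose one more condition. By Theorem \ref{block} and Lemma \ref{glue}(3), for large $\Lambda_k$ there are a point $x_j$ on the axis $\{z_1=0\}$ and a compact set $\Sigma_j$, separating $p$ and $x_j$ from infinity, such that
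\begin{equation}\label{depth}
d(x_j,y)\ge d(p,y)+j\qquad\text{for all }y\in\Sigma_j.
\end{equation}
Indeed, the difference of the two distances grows like $\sqrt{\Lambda_k}$. We mark $x_j$ and the points of $\Sigma_j$. By the choice of the later radii, \eqref{depth} holds for all later metrics.

\emph{The limit.} The metrics $g_k$, together with their potentials, stabilize on balls which exhaust $\C^2$ and whose radii tend to infinity. So they define a complete positive metric $g$, invariant under rotation of $z_1$, which satisfies \eqref{depth} for every $j$.

If $y$ lies outside a large compact set, a shortest path from $x_j$ to $y$ meets $\Sigma_j$ at some point $y_0$. Then
\[
d(x_j,y)=d(x_j,y_0)+d(y_0,y)\ge j+d(p,y_0)+d(y_0,y)\ge j+d(p,y).
\]
Since $p$ and $x_j$ lie on the axis, Lemma \ref{dim} carries this inequality over to the complete positive metric $\bar g$ on $\C^n$. This proves (MT--1).

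On $B_{r_{k+1}}(p)$ we have $\bar g=\bar g_k$. For $r_k\le r<r_{k+1}$, the bounds \eqref{bounds} and $h(r)\ge C_k$ give (MT--2).
\end{proof}

\section{Proof of Corollary}

\begin{proof}[Proof of {\rm (C--1)}]
Let $b$ be a limit as in \eqref{wu}. For fixed $j$ and large $k$, (MT--1) gives $d(x_j,C_k)\ge d(p,C_k)+j$. Therefore
\[
b(x_j)\le d(p,q)-j.
\]
This bound does not depend on the sets $C_k$, so it also holds for the supremum $b_q$. Thus every Busemann function is unbounded below, and so is every function at bounded distance from one. No continuous exhaustion is unbounded below. More directly, for such a function the sublevel set at height $0$ contains the divergent sequence $x_j$ from some index on, and so is not compact.

Shortest paths from $q$ to $C_k$ subconverge to a ray along which $b$ tends to $+\infty$. Hence $b$ is also unbounded above, and so is $b_q$. The complement of a Euclidean ball in $\C^n$ is connected. So each Busemann function takes every real value outside every such ball, and its level sets are non-compact.
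\end{proof}

\begin{proof}[Proof of {\rm (C--2)}]
Apply the Main Theorem to $\min\{h(r),1+r\}$. The curvature then tends to zero at infinity, and $\vol B_r(p)\ge r^{2n}/h(r)$ for large $r$. By (C--1), $\hat b_q$ is not an exhaustion for any $q$.
\end{proof}

\end{document}
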